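\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\RE}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DF}{d_P}
\newcommand{\sDF}{\widetilde{d}_P}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\inner}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\vol}{vol}

\title{Differentiable Distance Queries from Grids and Cutting Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gradient-based methods need distance estimates that vary smoothly with the query point. Abdelkader and Mount showed that the distance to $n$ points in $\RE^d$ has a smooth $(1+\eps)$-approximation, with optimal bounds on its gradient and Hessian, that can be evaluated in $O(\log(n/\eps))$ time using $O(n/\eps^{d/2})$ space. Their proof builds a hierarchy of Macbeath ellipsoids inside an approximate Voronoi diagram and then blends over its cells.

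We give a short, elementary proof of this theorem, based on two observations. First, the patches used for blending need not be stored. They can be generated at query time by a constant number of approximate nearest-neighbor queries. Second, those queries can be answered within the required bounds by running the ellipsoid method over a table indexed by a uniform grid. Apart from calculus and elementary convexity, we use only the volume bound for one step of the ellipsoid method and the classical linear-space structure for factor-$2$ nearest neighbors.
\end{abstract}

\tableofcontents

\section{Introduction} \label{sec:intro}

Many objectives in learning and robotics involve the distance from a moving point to a fixed data set. A set $P$ of $n$ \emph{sites} in $\RE^d$, where $d$ is a constant, defines the distance function
\[
    \DF(x) ~=~ \min_{p \in P} \|x - p\|.
\]
To optimize such an objective by a gradient method, one would like a differentiable approximation to $\DF$ that is cheap to evaluate.

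If differentiability is not required, it is enough to find an \emph{$\eps$-approximate nearest neighbor} ($\eps$-ANN) of $x$, meaning a site $p$ with $\|x-p\| \le (1+\eps)\DF(x)$. Arya, da Fonseca, and Mount~\cite{AFM17} achieved $O(\log(n/\eps))$ query time with $O(n/\eps^{d/2})$ space by a reduction to approximate polytope membership. Their membership structure was later simplified by Abdelkader and Mount~\cite{AbM18,AbMH}. All these versions cover a convex body by ellipsoids derived from Macbeath regions, and bound the size of the cover through economical cap coverings or the volume growth of Hilbert geometries. The distance to the reported site is, in general, a discontinuous function of $x$~\cite{AbM23}.

If efficiency is not required, one can use the regularized distances of Stein~\cite{Ste70} and Fraenkel~\cite{Fra79}. Abdelkader and Mount~\cite{AbM25} asked for both properties at once.

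\begin{description}
\item[Differentiable distance queries:] Preprocess $P$ so that the value and gradient of one fixed smooth function $\sDF$, lying between $\DF$ and $(1+\eps)\DF$, can be reported at any query point.
\end{description}

The following is their main theorem. The purpose of this paper is to give a simpler proof of it.

\begin{theorem}[Abdelkader and Mount~\cite{AbM25}] \label{thm:main}
Let $P$ be a set of $n$ points in $\RE^d$ and let $0 < \eps \le 1/2$. There is a function $\sDF$ with $\DF \le \sDF \le (1+\eps)\DF$ on $\RE^d$, which is $C^\infty$ on $\RE^d \setminus P$ and whose square is $C^\infty$ on $\RE^d$. A data structure of size $O(n/\eps^{d/2})$ evaluates $\sDF$ and its gradient in $O(\log(n/\eps))$ time.\footnote{No function between $\DF$ and $(1+\eps)\DF$ is differentiable at a site. There, as in~\cite{AbM25}, we report the gradient of the square, which is zero.} For all $x \notin P$,
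\[
    \|\nabla \sDF(x)\| ~=~ O(1)
    \qquad\text{and}\qquad
    \|\nabla^2 \sDF(x)\| ~=~ O\bigg(\frac{1}{\eps\cdot\DF(x)}\bigg),
\]
and both bounds are asymptotically optimal.
\end{theorem}

The proof in~\cite{AbM25}, which is the only earlier one known to us, blends over the cells of the search structure itself. It develops Macbeath regions for expanded Voronoi cells, arranges their ellipsoids in hierarchies, and attaches these to the leaves of a box decomposition. It must then control the overlap among neighboring cells and the derivatives of weight functions on balls, rings, and thin ellipsoids.

We separate smoothing from searching. For smoothing, we average the distances to approximate nearest neighbors of the grid points around $x$, on grids of spacing about $\eps\cdot\DF(x)$. The resulting cover of space is infinite, but it is never stored. This gives a reduction from Theorem~\ref{thm:main} to ordinary ANN searching. At that point one could quote~\cite{AFM17}, but doing so would leave the hardest part of the argument inside a citation. We therefore prove the ANN bound as well. The main step is to evaluate a convex function to within $\delta$ by a cutting-plane search over a table of its proximal points, taken on a grid of spacing about $\sqrt{\delta}$. The space bound for the table is just the number of grid points.

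Several ingredients are borrowed. Blending the distances to representative sites by a partition of unity is the approach of~\cite{AbM23,AbM25}, and our patches form a Whitney-type cover as in~\cite{Ste70}. Fefferman and Klartag~\cite{FeK09} also compute the relevant part of a Whitney-type decomposition at query time. Our table is a functional form of the sampling of Dudley~\cite{Dud74} and of Bronshteyn and Ivanov~\cite{BrI76}, expressed through Moreau's proximal map~\cite{Mor65}. The reduction from nearest neighbors to convex approximation follows~\cite{AFM18,AFM17} in spirit, and our count over scales plays the role of the charging argument in~\cite{AMM09}. We have not seen the reduction of Section~\ref{sec:blend}, or the table search of Section~\ref{sec:local}, in earlier work.

We work on a real RAM with constant-time floor, square root, logarithm, and exponential, as is customary for grids and quadtrees (see, e.g., \cite{Har11,AMVX26}). Our queries use the floor function to round to grids and address arrays, where those of~\cite{AbM25} descend a pointer structure. Like Theorem~\ref{thm:main}, our results make no claim about preprocessing time. Hidden constants depend only on $d$ unless noted otherwise.

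We write $B(x,r)$ for the closed ball of radius $r$ about $x$. A \emph{scale} is a number $2^j$ with $j \in \mathbb{Z}$. For $s > 0$, let $G_s$ be the grid $(s/\sqrt{d})\,\mathbb{Z}^d$, and let $[x]_s \in G_s$ be the result of rounding each coordinate of $x$ down. Then $\|x - [x]_s\| \le s$, and a ball of radius $r$ contains $O((1 + r/s)^d)$ points of $G_s$.

Section~\ref{sec:blend} reduces smooth distance queries to ANN queries. Section~\ref{sec:local} solves a local version of the ANN problem. Section~\ref{sec:general} solves the general version and completes the proof. The example showing that the derivative bounds are optimal is in Appendix~\ref{sec:optimal}.

\section{Smoothness Through Implicit Blending} \label{sec:blend}

Set $\eta = \eps/8 \le 1/16$. In this section, $N : \RE^d \to P$ is any fixed map such that $N(z)$ is an $\eta$-ANN of $z$ for every $z$. Writing $a(z) = \|z - N(z)\|$, we have
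\[
    \DF(z) ~\le~ a(z) ~\le~ (1+\eta)\DF(z).
\]

\subsection{Patches on Demand.}

A \emph{patch} is a pair $(h,z)$, where $h$ is a scale, $z \in G_h$, and
\begin{equation} \label{eq:patch}
    h ~\le~ \eta\, a(z) ~\le~ 8h.
\end{equation}
We say that the patch \emph{covers} the points of $B(z,2h)$, and we call $N(z)$ its \emph{representative}. One evaluation of $N$ decides whether a given pair is a patch.

\begin{lemma} \label{lem:patch}
Let $x \notin P$ and $r = \DF(x)$.
\begin{enumerate}
\item[$(a)$] If a patch $(h,z)$ covers $x$, then $\eta r/9 \le h \le 2\eta r$ and $r \le \|x - N(z)\| \le (1+\eps) r$.
\item[$(b)$] Some patch $(h,z)$ has $\|x - z\| \le h$.
\item[$(c)$] Only $O(1)$ patches cover $x$. They can be listed, with their representatives, using $O(1)$ evaluations of $N$ and $O(1)$ further time.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we have $\|x - z\| \le 2h \le 2\eta\, a(z)$ and $\DF(z) \ge (1-\eta) a(z)$. By the triangle inequality,
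\[
    (1-3\eta)\, a(z) ~\le~ r ~\le~ \|x - N(z)\| ~\le~ (1+2\eta)\, a(z).
\]
Since $\eta \le 1/16$, this gives $8r/9 \le a(z) \le 2r$, and the bounds on $h$ follow from Eq.~\eqref{eq:patch}. The remaining bound holds because $(1+2\eta)/(1-3\eta) \le 1 + 8\eta = 1+\eps$.

For (b), take the scale $h$ with $\eta r/4 < h \le \eta r/2$, and let $z = [x]_h$. Then
\[
    r/2 ~\le~ r - h ~\le~ a(z) ~\le~ (1+\eta)(r+h) ~\le~ 2r,
\]
which implies Eq.~\eqref{eq:patch}.

For (c), first compute $a(x)$. By (a), a patch covering $x$ has $\eta\, a(x)/10 \le h \le 2\eta\, a(x)$, which leaves at most five scales. For each of them, test the $O(1)$ points $z \in G_h \cap B(x,2h)$ against Eq.~\eqref{eq:patch}.
\end{proof}

\subsection{The Blended Distance.}

Fix the $C^\infty$ function $\psi$ given by $\psi(v) = \exp(-1/(4 - \|v\|^2))$ for $\|v\| < 2$, and $\psi(v) = 0$ otherwise. Index the patches as $(h_i,z_i)$, with representatives $p_i$. Define $\sDF = 0$ on $P$, and for $x \notin P$ define
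\begin{equation} \label{eq:blend}
    \sDF(x) ~=~ \frac{\sum_i \psi_i(x)\, \|x - p_i\|}{\sum_i \psi_i(x)},
    \qquad\text{where}\qquad
    \psi_i(x) ~=~ \psi\bigg(\frac{x - z_i}{h_i}\bigg).
\end{equation}
Only patches covering $x$ contribute. By Lemma~\ref{lem:patch}(b), the denominator is at least $e^{-1/3}$. By Lemma~\ref{lem:patch}(a), $\sDF(x)$ is an average of numbers between $\DF(x)$ and $(1+\eps)\DF(x)$, so it lies in the same range.

Lemma~\ref{lem:patch}(a) also shows that the patches meeting $B(x,\DF(x)/2)$ have finitely many scales, and hence are finite in number. Each covers a closed set. So, throughout some neighborhood of $x$, the sums in Eq.~\eqref{eq:blend} may be restricted to the $O(1)$ patches that cover $x$ itself. It follows that $\sDF$ is $C^\infty$ off $P$. It also follows that its value and gradient at $x$ can be computed in constant time from the list in Lemma~\ref{lem:patch}(c). The case $x \in P$ is recognized by $a(x) = 0$.

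If $x$ is close enough to a site $p$, then $p$ is its only $\eps$-ANN, and so $\sDF(x) = \|x - p\|$. Therefore the square of $\sDF$ is $C^\infty$ on all of $\RE^d$.

\subsection{Bounding the Derivatives.}

All the patches covering a point have about the same size, so a single rescaling bounds the derivatives of every order.

\begin{lemma} \label{lem:deriv}
For each fixed $k \ge 1$ and all $x \notin P$, we have $\|\nabla^k \sDF(x)\| = O\big((\eps\cdot\DF(x))^{1-k}\big)$, where the constant depends only on $d$ and $k$.
\end{lemma}

\begin{proof}
Let $r = \DF(x)$ and $\lambda = \eps r$. For $t \in \RE^d$ near $0$, summing over the $O(1)$ patches that cover $x$,
\[
    \frac{\sDF(x + \lambda t) - r}{\lambda} ~=~ \frac{\sum_i w_i(t)\, g_i(t)}{\sum_i w_i(t)},
\]
where $w_i(t) = \psi_i(x + \lambda t)$ and $g_i(t) = (\|x + \lambda t - p_i\| - r)/\lambda$. Consider these functions at $t = 0$.

By Lemma~\ref{lem:patch}(a), $\lambda/h_i \le 72$, so $w_i$ and its derivatives up to order $k$ are $O(1)$. The same lemma gives $0 \le g_i(0) \le 1$. By the homogeneity of the norm, the derivatives of $g_i$ of order $j \ge 1$ are $O((\lambda/\|x - p_i\|)^{j-1})$, which is $O(1)$ because $\lambda \le r \le \|x - p_i\|$. The denominator is at least $e^{-1/3}$. By the product and quotient rules, the $k$th derivative of the right side at $t = 0$ is $O(1)$. That of the left side is $\lambda^{k-1}\nabla^k \sDF(x)$.
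\end{proof}

We have obtained the following reduction.

\begin{theorem} \label{thm:reduce}
For any map $N$ that assigns an $(\eps/8)$-ANN to each point of $\RE^d$, the function $\sDF$ of Eq.~\eqref{eq:blend} has the approximation, smoothness, and derivative bounds of Theorem~\ref{thm:main}. Its value and gradient can be computed using $O(1)$ evaluations of $N$ and $O(1)$ further time.
\end{theorem}

\section{Local ANN: Cutting Planes over a Table} \label{sec:local}

The difference between the squared distances to two sites is an affine function of the query point. Finding a nearest site therefore amounts to finding the largest of a set of affine functions, and we treat this problem first.

Let $\LL$ be a finite nonempty set of affine functions on $\RE^d$ whose gradients have norm at most $1$, and let $f = \max_{\ell \in \LL} \ell$. Fix $0 < \delta \le 1$ and put $\rho = \sqrt{\delta}$. Given $x \in B(0,1)$, we want a function $\ell \in \LL$ with $\ell(x) \ge f(x) - \delta$.

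\subsection{The Table.}

For $y \in \RE^d$, let the \emph{proximal point} $z_y$ be the minimizer of $z \mapsto f(z) + \frac12\|z - y\|^2$. The vector $y - z_y$ lies in the convex hull of the gradients of those $\ell \in \LL$ with $\ell(z_y) = f(z_y)$. (Otherwise, a direction separating it from this hull would be a direction of descent at $z_y$.) By Carath\'eodory's theorem, there is a convex combination $\ell_y$ of at most $d+1$ members of $\LL$ such that
\begin{equation} \label{eq:prox}
    \ell_y(z_y) ~=~ f(z_y)
    \qquad\text{and}\qquad
    \nabla \ell_y ~=~ y - z_y.
\end{equation}
The data structure is a $d$-dimensional array. For each $y \in G_\rho \cap B(0,4)$, it stores $z_y$ and these at most $d+1$ members of $\LL$. Its size is $O(\rho^{-d}) = O(\delta^{-d/2})$.

\subsection{The Search.}

Fix a query $x \in B(0,1)$. For the analysis, choose $\ell^* \in \LL$ with $\ell^*(x) = f(x)$, and define
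\[
    y^* ~=~ x + \nabla \ell^*
    \qquad\text{and}\qquad
    B^* ~=~ B(y^*,\rho) ~\subseteq~ B(0,3).
\]
The key fact is that a table entry either answers the query or tells us in which direction to look for $B^*$.

\begin{lemma} \label{lem:cut}
Let $\|c - y\| \le \rho$ and $u = x - z_y$. If $\ell_y(x) < f(x) - \delta$, then $\inner{u}{y' - c} > 0$ for every $y' \in B^*$.
\end{lemma}

\begin{proof}
The affine function $\ell^* - \ell_y$ exceeds $\delta = \rho^2$ at $x$. By Eq.~\eqref{eq:prox}, it is at most $0$ at $z_y$, and its gradient is $(y^* - x) - (y - z_y) = y^* - y - u$. Hence $\inner{u}{y^* - y - u} > \rho^2$. Since $\|y' - y^*\| \le \rho$ and $\|c - y\| \le \rho$,
\[
    \inner{u}{y' - c}
        ~\ge~ \inner{u}{y^* - y} - 2\rho\|u\|
        ~>~ \rho^2 + \|u\|^2 - 2\rho\|u\|
        ~\ge~ 0. \qedhere
\]
\end{proof}

Although we do not need this interpretation, $u$ is the gradient of a smooth concave function of $y$ with maximum value $f(x)$, namely the Moreau envelope of $f$ minus $\frac12\|y - x\|^2$, as in the double envelope of Lasry and Lions~\cite{LaL86}. The table serves as an inexact first-order oracle for that function, in the spirit of~\cite{DGN14}.

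To exploit Lemma~\ref{lem:cut}, we use the basic step of the ellipsoid method. (For $d = 1$, it is bisection.)

\begin{lemma}[{see~\cite[Section 3.1]{GLS88}}] \label{lem:ellipsoid}
Given an ellipsoid $E \subset \RE^d$ with center $c$ and a vector $u \ne 0$, one can compute in $O(1)$ time an ellipsoid that contains $\{y \in E : \inner{u}{y - c} \ge 0\}$ and has volume at most $e^{-1/(2d+2)} \vol(E)$.
\end{lemma}

The search starts with $E = B(0,3)$ and performs $T = \lfloor d(2d+2)\ln(3/\rho) \rfloor + 1$ rounds. In each round, with $c$ denoting the center of $E$, it does the following.
\begin{enumerate}
\item If $\|c\| > 3$, set $u = -c$. Otherwise, look up the entry of $y = [c]_\rho \in B(0,4)$, evaluate its stored functions at $x$, and set $u = x - z_y$.
\item If $u = 0$, stop. Otherwise, replace $E$ by the ellipsoid of Lemma~\ref{lem:ellipsoid}.
\end{enumerate}
Among all the functions evaluated, it returns one with the largest value at $x$. The first round always evaluates at least one.

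\begin{theorem} \label{thm:local}
The table has size $O(\delta^{-d/2})$. For any $x \in B(0,1)$, the search takes $O(\log(2/\delta))$ time and returns $\ell \in \LL$ with $\ell(x) \ge f(x) - \delta$.
\end{theorem}

\begin{proof}
Each round takes constant time, so only correctness remains. Suppose that every function evaluated is below $f(x) - \delta$ at $x$. Then so is the convex combination $\ell_y$, for each entry $y$ that is looked up.

In every round, $\inner{u}{y' - c} > 0$ for all $y' \in B^*$. This follows from $B^* \subseteq B(0,3)$ when $\|c\| > 3$, and from Lemma~\ref{lem:cut} otherwise. Thus $u$ is never zero, and $E$ contains $B^*$ throughout. But after $T$ rounds, $\vol(E) < (\rho/3)^d \vol(B(0,3)) = \vol(B^*)$, a contradiction.
\end{proof}

\section{General ANN: One Table per Active Cell} \label{sec:general}

We now build tables at every location and scale where the choice of site matters. To find the right location and scale for a query, we use the classical constant-factor structure.

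\begin{lemma}[Arya \textit{et al.}~\cite{AMNSW98}] \label{lem:coarse}
There is a deterministic data structure of size $O(n)$ that, given $q \in \RE^d$, returns in $O(1 + \log n)$ time a site $p_0$ with $\|q - p_0\| \le 2\DF(q)$.
\end{lemma}

\subsection{Summing over All Scales.}

A \emph{cell} is a pair $w = (s,z)$, where $s$ is a scale and $z \in G_s$. Let $P_w = P \cap B(z,2s)$, and let $\Delta_w \le 4s$ be the diameter of $P_w$, taken to be $0$ if $P_w$ is empty. The size of the table for $w$ will be governed by the ratio $\Delta_w/s$.

\begin{lemma} \label{lem:sum}
Summing over all cells $w = (s,z)$, we have $\sum_w (\Delta_w/s)^{d/2} = O(n)$.
\end{lemma}

\begin{proof}
List the sites in farthest-first order~\cite{Gon85}. That is, $p_1$ is arbitrary, and for $i \ge 2$, $p_i$ is a site farthest from $\{p_1,\dots,p_{i-1}\}$, at distance $r_i > 0$. Every site is then within distance $r_i$ of $\{p_1,\dots,p_{i-1}\}$.

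Consider a cell with $\Delta_w > 0$. The ball $B(z,4s)$ contains at least two sites. Let $p_j$ and $p_i$, with $j < i$, be the first two, and charge $w$ to $p_i$. We claim that
\[
    r_i ~\le~ 8s \qquad\text{and}\qquad \Delta_w ~\le~ 2r_i.
\]
The first inequality holds because $r_i \le \|p_i - p_j\|$. The second is clear if $r_i > 2s$. If $r_i \le 2s$, each site of $P_w$ is within distance $r_i$ of one of $p_1,\dots,p_{i-1}$. That site lies in $B(z,4s)$, so it must be $p_j$. Hence $P_w \subseteq B(p_j,r_i)$, and the claim follows.

At each scale $s$, only $O(1)$ cells have $p_i \in B(z,4s)$. So the cells charged to $p_i$ contribute at most a constant times the geometric series $\sum_{s \ge r_i/8} (2r_i/s)^{d/2}$, which is $O(1)$.
\end{proof}

\subsection{The Data Structure.}

Call a cell $w = (s,z)$ \emph{active} if $\Delta_w > \eps s/4$. By Lemma~\ref{lem:sum}, there are $O(n/\eps^{d/2})$ active cells. We store them in a balanced search tree, ordered lexicographically by $(s,z)$, alongside the structure of Lemma~\ref{lem:coarse}.

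For each active cell, fix a site $b \in P_w$, and associate with each $p \in P_w$ the function
\[
    \ell_p(x) ~=~ \frac{\|z + sx - b\|^2 - \|z + sx - p\|^2}{2s\Delta_w}.
\]
It is affine, and its gradient $(p - b)/\Delta_w$ has norm at most $1$. We attach to $w$ the table of Theorem~\ref{thm:local} for these functions, each labeled by its site, with error parameter
\[
    \delta_w ~=~ \frac{\eps s}{16\Delta_w} ~\in~ [\eps/64,\, 1/4].
\]

A query $q$ is answered as follows. Obtain $p_0$ from Lemma~\ref{lem:coarse}, and return it if $p_0 = q$. Otherwise, let $s$ be the scale with $s/2 < \|q - p_0\| \le s$, let $z = [q]_s$, and search the tree for $w = (s,z)$. If $w$ is not active, return $p_0$. If it is, search its table at $x = (q - z)/s \in B(0,1)$, and return the site $p$ that labels the answer.

\begin{theorem} \label{thm:ann}
For $0 < \eps \le 1/2$, this deterministic structure has size $O(n/\eps^{d/2})$ and returns an $\eps$-ANN of any $q \in \RE^d$ in $O(\log(n/\eps))$ time.
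\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sum}, the tables have total size
\[
    O\bigg(\sum_{w \text{ active}} \delta_w^{-d/2}\bigg)
        ~=~ O\bigg(\eps^{-d/2} \sum_w (\Delta_w/s)^{d/2}\bigg)
        ~=~ O(n/\eps^{d/2}).
\]
The three searches take $O(1 + \log n)$, $O(\log(n/\eps))$, and $O(\log(1/\eps))$ time, respectively.

For correctness, assume that $p_0 \ne q$, and let $p^*$ be a nearest site to $q$, at distance $r$. Then $s/4 < r \le \|q - p_0\| \le s$. Since $\|q - z\| \le s$, both $p_0$ and $p^*$ belong to $P_w$. If $w$ is not active, then
\[
    \|q - p_0\| ~\le~ r + \Delta_w ~\le~ r + \eps s/4 ~\le~ (1+\eps) r.
\]
If $w$ is active, then $\ell_p(x) \ge \ell_{p^*}(x) - \delta_w$, and therefore
\[
    \|q - p\|^2 ~\le~ r^2 + 2s\Delta_w\delta_w ~=~ r^2 + \eps s^2/8 ~\le~ (1 + 2\eps) r^2 ~\le~ (1+\eps)^2 r^2. \qedhere
\]
\end{proof}

\subsection{Completing the Proof.}

Build the structure of Theorem~\ref{thm:ann} with parameter $\eps/8$. It is deterministic, so its answers define a fixed map $N$. Applying Theorem~\ref{thm:reduce} to this map yields $\sDF$, with $O(n/\eps^{d/2})$ space and $O(\log(n/\eps))$ query time. The derivative bounds are optimal by Lemma~\ref{lem:optimal} below. This proves Theorem~\ref{thm:main}.

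\section{Conclusions} \label{sec:conclusion}

Uniform grids suffice for smooth distance queries with the bounds of~\cite{AbM25}. The adaptation to the shape of the Voronoi diagram, which earlier structures store as a collection of ellipsoids, is carried out here by one ellipsoid that changes during the query. Since Theorem~\ref{thm:reduce} applies to any deterministic ANN structure, every space--time tradeoff for such structures carries over to smooth distance queries, with the derivative bounds of Lemma~\ref{lem:deriv} at all orders.

We have not addressed the two questions raised in~\cite{AbM25}, which ask whether spurious local minima can be avoided and whether the norm of the gradient can be brought close to $1$.

\appendix

\section{Optimality of the Derivative Bounds} \label{sec:optimal}

For optimality, \cite{AbM25} refers to~\cite{Ste70,Fra79}. We include a direct argument. It is unaffected by adding distant sites, so it applies to every $n \ge 2$.

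\begin{lemma} \label{lem:optimal}
Let $P = \{-e,e\}$ for a unit vector $e$, and let $0 < \eps \le 1/2$. Suppose that $F$ is twice differentiable off $P$ and that $\DF \le F \le (1+\eps)\DF$. Then $\|\nabla F(x)\| \ge 1$ for some $x \notin P$, and $\|\nabla^2 F(x')\| \ge 1/(9\eps\cdot\DF(x'))$ for some $x' \notin P$.
\end{lemma}

\begin{proof}
Let $g(t) = F(te)$, so that $1 - |t| \le g(t) \le (1+\eps)(1 - |t|)$ on $[-1,1]$. The function $g$ is continuous there, with $g(0) \ge 1$ and $g(1) = 0$. The mean value theorem gives the first claim.

For the second, let $\tau = 3\eps/2 \le 3/4$. Then
\[
    g(\tau) + g(-\tau) - 2g(0) ~\le~ 2(1+\eps)(1-\tau) - 2 ~\le~ 2(\eps - \tau) ~=~ -\eps.
\]
By Taylor's theorem, some $t \in (-\tau,\tau)$ has $g''(t) \le -\eps/\tau^2 = -4/(9\eps)$. Since $\DF(te) \ge 1/4$, we may take $x' = te$.
\end{proof}

\end{document}
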